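\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\PTS}{\mathrm{PTS}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The Enclosing Problem for Triple Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colbourn, Hamm and Rosa in 1985 raised the problem of deciding when a triple system of order $v$ and index $\lambda$ can be enclosed in a triple system of order $w\ge v$ and index $\mu\ge\lambda$. The answer was known for $\mu=\lambda$ and for some restricted ranges of the parameters. We solve the problem for all orders and indices: apart from divisibility, the only condition is $(\mu-\lambda)v(v-1)\ge\mu(w-v)(2v+1-w)$. The proof rests on a detachment theorem which allows us to cover the pairs correctly only modulo two. The same theorem determines when a faithful enclosing exists and settles the remaining cases of Lindner's embedding conjecture for triple systems of arbitrary index.
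\end{abstract}

\section{Introduction}
A \emph{partial triple system} of order $v$ and index $\lambda$, or $\PTS(v,\lambda)$, is a pair $(V,\cA)$, where $|V|=v$ and $\cA$ is a multiset of $3$-subsets of $V$, called triples, such that every pair of points lies in at most $\lambda$ triples. If every pair lies in exactly $\lambda$ triples, it is a \emph{triple system}, or $\TS(v,\lambda)$. We say that $(V,\cA)$ is \emph{enclosed} in $(W,\cB)$ if $V\subseteq W$ and $\cA\subseteq\cB$ as multisets. The enclosing is \emph{faithful} if no triple of $\cB\setminus\cA$ lies inside $V$, and it is an \emph{embedding} if the two systems have the same index.

The pair $(v,\lambda)$ is called \emph{admissible} if $\lambda(v-1)$ is even and $3$ divides $\lambda\binom v2$. By a classical theorem of Hanani (see \cite{hanani}), a $\TS(v,\lambda)$ with $v\ge3$ exists if and only if $(v,\lambda)$ is admissible. Colbourn, Hamm and Rosa \cite{chr} initiated the study of the following problem.

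\begin{problem}{\rm\cite{chr}}\label{prob:main}
For which $w\ge v$ and $\mu\ge\lambda$ can a $\TS(v,\lambda)$ be enclosed in a $\TS(w,\mu)$?
\end{problem}

The case of equal indices is due to Doyen and Wilson \cite{dw} for $\lambda=1$ and to Stern \cite{stern} in general. The faithful version of the problem was studied by Bigelow and Colbourn \cite{bc1,bc2}, who generalized Stern's theorem and settled the case in which the index is doubled.

\begin{theorem}{\rm\cite{dw,stern,bc1}}\label{thm:known}
Let $w>v\ge3$ and let $(w,\mu)$ be admissible.
\begin{itemize}
\item If $\mu=\lambda$, then a $\TS(v,\lambda)$ can be enclosed in a $\TS(w,\mu)$ if and only if $w\ge2v+1$.
\item If $\mu=2\lambda$, then a $\TS(v,\lambda)$ can be faithfully enclosed in a $\TS(w,\mu)$ if and only if $w\ge(3v-1)/2$ and $(v,w)\notin\{(3,5),(5,7)\}$.
\end{itemize}
\end{theorem}

Hurd, Munson and Sarvate \cite{hms} and Hurd and Sarvate \cite{hs} studied minimal enclosings with $w=v+1$ and with $\mu=\lambda+1$, respectively. Newman and Rodger \cite{newman,nr} gave further constructions, each of which restricts $v$ or $w-v$. For arbitrary block size and large orders, the case of equal indices was recently solved by Allsop and Glock \cite{ag}. Our main result answers Problem~\ref{prob:main} for all values of the parameters.

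\begin{theorem}\label{thm:enclose}
Let $w\ge v\ge3$ and $\mu\ge\lambda\ge1$. A $\TS(v,\lambda)$ can be enclosed in a $\TS(w,\mu)$ if and only if $(w,\mu)$ is admissible and
\begin{equation}\label{eq:main}
(\mu-\lambda)\,v(v-1)\ge\mu\,(w-v)(2v+1-w).
\end{equation}
\end{theorem}

We also solve the faithful version.

\begin{theorem}\label{thm:faithful}
Let $w>v\ge3$ and $\mu>\lambda\ge1$. A $\TS(v,\lambda)$ can be faithfully enclosed in a $\TS(w,\mu)$ if and only if
\begin{itemize}
\item[\rm(i)] $(w,\mu)$ is admissible,
\item[\rm(ii)] inequality \eqref{eq:main} holds, with equality when $w=v+2$, and
\item[\rm(iii)] $\mu(w-v)\ge(\mu-\lambda)(v-1)$, with strict inequality when $\mu v$ is odd.
\end{itemize}
\end{theorem}

The method has applications to partial systems and to group divisible designs. Lindner's conjecture, in its form for arbitrary index, states that a $\PTS(v,\lambda)$ has an embedding of every admissible order $w\ge2v+1$. It was proved by Hilton and Rodger \cite{hr} when $4$ divides $\lambda$, by Johansson \cite{johansson} for all even $\lambda$, and by Bryant and Horsley \cite{bh} for $\lambda=1$. For odd $\lambda\ge3$, Bryant and Martin \cite{bm} proved it under the assumption $v\ge28$. We give a short proof for all $\lambda\ge2$ and all $v$, which together with \cite{bh} completes the conjecture.

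\begin{theorem}\label{thm:lindner}
Every $\PTS(v,\lambda)$ can be embedded in a $\TS(w,\lambda)$ whenever $w\ge2v+1$ and $(w,\lambda)$ is admissible.
\end{theorem}

For the second application, let $K(v,u;a,\mu,b)$ be the multigraph on disjoint sets $V$ and $U$ of sizes $v$ and $u$, in which each pair inside $V$ is joined by $a$ edges, each pair inside $U$ by $b$ edges, and each other pair by $\mu$ edges. Its triangle decompositions are the group divisible designs with block size three, two groups and up to three associate classes. For $a=b$, their existence has been determined when $u=v$ \cite{fr}, when $\mu=1$ \cite{pp}, and when every block is to meet both groups \cite{epr}. The case $a,b\ge\mu$ with $u,v\ne2$ is treated in \cite{saiphet}. Theorem~\ref{thm:two} below determines their existence for every $\mu\ge2$, with no restriction on the other four parameters.

We will need the size of a largest partial triple system. Let $D(n,a)$ be the maximum number of triples in a $\PTS(n,a)$, so that $D(n,a)=0$ if $n\le2$ or $a=0$.

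\begin{theorem}{\rm\cite{hanani}}\label{thm:packing}
For $n\ge3$ and $a\ge1$, we have $D(n,a)=\big\lfloor\frac n3\lfloor\frac{a(n-1)}2\rfloor\big\rfloor-\epsilon$, where $\epsilon=1$ if $a(n-1)$ is even and $a\binom n2\equiv1\pmod3$, and $\epsilon=0$ otherwise.
\end{theorem}

Put $\ell(n,a)=a\binom n2-3D(n,a)$. Then $\ell(1,a)=\ell(3,a)=0$, and Theorem~\ref{thm:packing} implies that for every $n\ne2$,
\begin{equation}\label{eq:leave}
\ell(n,a)\le n\qquad\text{and}\qquad
\ell(n,a)\le\begin{cases}4&\text{if $a(n-1)$ is even},\\ n/2+2&\text{if $a(n-1)$ is odd}.\end{cases}
\end{equation}

The proofs have two phases. In Section~\ref{sec:detach}, we show that a multiset of triples which has the correct totals and covers each pair correctly modulo two can be turned into a decomposition. This belongs to the method of amalgamations and balanced edge colorings developed by Hilton \cite{hilton}. Its basic move, exchanging two points in selected triples, was used for triple systems in \cite{ahm,bh}. The closest earlier result is that of Ferencak and Hilton \cite{fh}, who characterized the amalgamations of triple systems of even index; our theorem applies to odd multiplicities as well. In Sections~\ref{sec:enclose}, \ref{sec:faithful} and \ref{sec:lindner}, we construct the required solutions modulo two and deduce Theorems~\ref{thm:enclose}, \ref{thm:faithful} and \ref{thm:lindner}, respectively.

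\subsection{Notation and Terminology}
All multigraphs are finite and loopless, and all unions of multisets count multiplicities. For a multigraph $M$, we write $e(M)$ for its number of edges and $M(xy)$ for the number of edges joining $x$ and $y$. We call $M$ \emph{divisible} if all its degrees are even and $3$ divides $e(M)$. For a multiset $\cT$ of triples, $c_{\cT}(xy)$ is the number of its triples containing both $x$ and $y$. Thus, $\cT$ is a \emph{triangle decomposition} of $M$ if $c_{\cT}(xy)=M(xy)$ for every pair $xy$. The complete multigraph on $V$ with multiplicity $a$ is denoted by $aK_V$. The \emph{leave} of a $\PTS(v,a)$ with point set $V$ and triples $\cA$ is the multigraph on $V$ with multiplicities $a-c_{\cA}(xy)$. Finally, if $F$ is a multigraph and $y$ is a point outside $F$, then $y*F$ is the multiset of triples $\{y\}\cup e$, one for each edge $e$ of $F$.

\section{Detaching Twin Vertices}\label{sec:detach}
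A \emph{twin partition} of a multigraph $M$ is a partition of its vertex set into classes such that $M(\alpha y)=M(\beta y)$ whenever $\alpha,\beta$ are in the same class and $y\notin\{\alpha,\beta\}$. Classes of size one are allowed. Two sets of vertices have the same \emph{type} if they meet each class in the same number of vertices. The \emph{outline} of a multiset of triples records how many triples of each type it has. We call a multiset $\cT$ of triples a \emph{parity decomposition} of $M$, with respect to the given partition, if
\begin{itemize}
\item[(P1)] $c_{\cT}(xy)\equiv M(xy)\pmod2$ for every pair $xy$, and
\item[(P2)] for each type of pair, $\sum c_{\cT}(xy)=\sum M(xy)$, where the sums run over the pairs of that type.
\end{itemize}
Note that (P2) depends only on the outline of $\cT$. The aim of this section is the following theorem.

\begin{theorem}\label{thm:detach}
Let $M$ be a multigraph with a twin partition. For every parity decomposition of $M$, there is a triangle decomposition of $M$ with the same outline.
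\end{theorem}

Given a red--blue coloring of the edges of a multigraph and a set $Q$ of edges, let $d_Q(y)$ be the number of red edges of $Q$ at $y$ minus the number of blue edges of $Q$ at $y$. When $Q$ is the whole edge set, we write $d(y)$ and call it the \emph{discrepancy} of $y$. To \emph{switch} $Q$ is to change the color of each of its edges; this replaces $d$ by $d-2d_Q$. We need a variant of the standard Euler tour argument for balanced $2$-colorings, whose proof is given in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:euler}
Let $K$ be a connected multigraph with a red--blue edge coloring in which every discrepancy $d(y)$ is even, and let $S\subseteq V(K)$ have even size. Then $K$ has a red--blue edge coloring with discrepancies $d'(y)\in\{0,\pm2\}$ such that $d'(y)\equiv d(y)+2\pmod4$ for $y\in S$ and $d'(y)\equiv d(y)\pmod4$ for $y\notin S$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:detach}]
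For a multiset $\cT$ of triples, define the \emph{defect} of a pair by $\delta(xy)=c_{\cT}(xy)-M(xy)$, and let $\Phi(\cT)$ be the sum of the squares of all defects. A parity decomposition with the given outline is called \emph{optimal} if it minimizes $\Phi$ among all such parity decompositions. We must show that this minimum is zero.

Let $\alpha,\beta$ be distinct vertices of one class. The \emph{link} $\Lambda_{\cT}(\alpha,\beta)$ is the colored multigraph on $V(M)\setminus\{\alpha,\beta\}$ having a red edge $xy$ for each triple $\{\alpha,x,y\}$ of $\cT$ and a blue edge $xy$ for each triple $\{\beta,x,y\}$ of $\cT$. Triples containing both $\alpha$ and $\beta$ give no edge. Since $M(\alpha y)=M(\beta y)$, the discrepancy of $y$ in the link is
\[
d(y)=\delta(\alpha y)-\delta(\beta y).
\]
Any recoloring of the link, say with discrepancies $d'$, defines a new multiset $\cT'$ by exchanging $\alpha$ and $\beta$ in the triples whose edges change color. It has the same outline as $\cT$, and its defects are
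\begin{equation}\label{eq:defect}
\delta'(\alpha y)=\delta(\alpha y)+\frac{d'(y)-d(y)}2,\qquad
\delta'(\beta y)=\delta(\beta y)-\frac{d'(y)-d(y)}2
\end{equation}
for $y\notin\{\alpha,\beta\}$, all other defects being unchanged. In particular, the defects of $\alpha y$ and $\beta y$ keep their parities if $d'(y)\equiv d(y)\pmod4$. As their sum is always preserved,
\begin{equation}\label{eq:phi}
\Phi(\cT')-\Phi(\cT)=\frac12\sum_y\big(d'(y)^2-d(y)^2\big).
\end{equation}

\begin{claim}\label{cl:one}
In every optimal parity decomposition, $|\delta(\alpha y)-\delta(\beta y)|\le2$ whenever $\alpha,\beta$ are in the same class and $y\notin\{\alpha,\beta\}$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:one}]
By (P1), all discrepancies in the link of $\alpha,\beta$ are even. If $|d(y)|>2$, then apply Lemma~\ref{lem:euler} with $S=\emptyset$ to the component of $y$. All defects remain even, no discrepancy grows in absolute value, and $|d(y)|$ decreases. By \eqref{eq:phi}, this contradicts optimality.
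\end{proof}

Now, let $\cT$ be optimal and suppose that $\Phi(\cT)>0$. By (P1) and (P2), there are two pairs of the same type, one with defect at least $2$ and the other with defect at most $-2$. They are disjoint by Claim~\ref{cl:one}. Write them as $\alpha z$ and $\beta z'$, respectively, where $\alpha,\beta$ are in the same class and $z,z'$ are in the same class. By Claim~\ref{cl:one} again, each of $\delta(\alpha z')$ and $\delta(\beta z)$ is within $2$ of both $\delta(\alpha z)$ and $\delta(\beta z')$. Therefore,
\begin{equation}\label{eq:square}
\delta(\alpha z)=2,\qquad\delta(\alpha z')=\delta(\beta z)=0,\qquad\delta(\beta z')=-2.
\end{equation}
Let $\Lambda=\Lambda_{\cT}(\alpha,\beta)$ and $\Lambda^*=\Lambda_{\cT}(z,z')$, with discrepancies $d$ and $d^*$. All these discrepancies are in $\{0,\pm2\}$, and $d(z)=d(z')=d^*(\alpha)=d^*(\beta)=2$.

\begin{claim}\label{cl:two}
A recoloring of $\Lambda$ which preserves the absolute value of every discrepancy gives $z$ and $z'$ the same discrepancy. The same holds for $\Lambda^*$ and the vertices $\alpha,\beta$.
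\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:two}]
Such a recoloring preserves all discrepancies modulo $4$. So, by \eqref{eq:defect} and \eqref{eq:phi}, it gives another optimal parity decomposition. If $d'(z)=-2$ and $d'(z')=2$, then $\delta'(\beta z)=2$ and $\delta'(\beta z')=-2$. If $d'(z)=2$ and $d'(z')=-2$, then $\delta'(\alpha z)=2$ and $\delta'(\alpha z')=-2$. Both contradict Claim~\ref{cl:one}. The second statement follows from the symmetry of \eqref{eq:square}.
\end{proof}

In particular, $z$ and $z'$ are in the same component of $\Lambda$, since otherwise we could switch the component of $z$. Apply Lemma~\ref{lem:euler} to this component with $S=\{z,z'\}$. The set $P$ of edges that change color satisfies
\begin{equation}\label{eq:P}
d_P(z)=d_P(z')=1,\qquad d_P(y)\in\{0,d(y)\}\quad\text{for all }y\ne z,z'.
\end{equation}
From now on, let $P$ be an inclusion-minimal set of edges of $\Lambda$ satisfying \eqref{eq:P}.

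\begin{claim}\label{cl:three}
Each of $z$ and $z'$ is incident with exactly one edge of $P$, and this edge is red.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:three}]
At each vertex, form as many disjoint red--blue pairs of edges of $P$ as possible. One red edge is left at each of $z,z'$. At any other vertex $y$, either no edge is left, or two edges of the same color are left, contributing $d(y)$ to $d_P(y)$; we pair these two. Following the pairs from the unpaired edge at $z$, we obtain a trail which ends with the unpaired edge at $z'$. This trail satisfies \eqref{eq:P}, so it is all of $P$.

Suppose that the trail returns to $z$. Cut it at such a return into a closed initial part $C$ and the remaining part $P'$. At every $y\ne z,z'$, the edges of each part come in pairs, and so $d_C(y),d_{P'}(y)\in\{0,d(y)\}$. Also, $d_C(z')=0$ and $d_{P'}(z')=1$. If $P'$ begins with a red edge, then $P'$ satisfies \eqref{eq:P}, contrary to minimality. Otherwise, $C$ begins and ends with a red edge, so $d_C(z)=2$ and switching $C$ contradicts Claim~\ref{cl:two}. Hence the trail visits $z$ only once. The same argument applies to $z'$.
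\end{proof}

Let $\cT'$ be obtained from $\cT$ by switching $P$ in $\Lambda$. By \eqref{eq:defect}--\eqref{eq:P}, we have $\Phi(\cT')=\Phi(\cT)-4$ and
\[
\delta'(\alpha z)=\delta'(\beta z)=1,\qquad\delta'(\alpha z')=\delta'(\beta z')=-1,
\]
while all other defects are even. We repair these four pairs in the link $\Lambda'=\Lambda_{\cT'}(z,z')$. The defects of $zy$ and $z'y$ have not changed for $y\notin\{\alpha,\beta\}$, so every vertex has the same discrepancy in $\Lambda'$ as in $\Lambda^*$. Moreover, by Claim~\ref{cl:three}, each altered triple containing $z$ or $z'$ has had $\alpha$ replaced by $\beta$. Thus, every edge of $\Lambda'$ not incident with $\beta$ is an edge of $\Lambda^*$, with the same color.

Let $K$ be the component of $\alpha$ in $\Lambda'$. If $\beta\notin V(K)$, then $K$ is a colored subgraph of $\Lambda^*$. Switching its edges in $\Lambda^*$ negates $d^*$ on $V(K)$ and fixes it elsewhere, contrary to Claim~\ref{cl:two}. So $\beta\in V(K)$, and we may recolor $K$ in $\Lambda'$ by Lemma~\ref{lem:euler} with $S=\{\alpha,\beta\}$. By \eqref{eq:defect}, the four odd defects become zero and all other defects remain even. By \eqref{eq:phi}, the resulting parity decomposition $\cT''$ has $\Phi(\cT'')=\Phi(\cT)-8$. This contradicts the optimality of $\cT$ and proves the theorem.
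\end{proof}

When constructing parity decompositions, we will not have to check every pair.

\begin{lemma}\label{lem:forest}
Let $M$ have even degrees and let $\cT$ be a multiset of triples on $V(M)$. If $c_{\cT}(xy)\equiv M(xy)\pmod2$ for all pairs outside the edge set of some forest on $V(M)$, then {\rm(P1)} holds.
\end{lemma}
\begin{proof}
For each $x$, both $\sum_yc_{\cT}(xy)$ and $\sum_yM(xy)$ are even. So the pairs violating (P1) form a graph with even degrees. Being a forest, this graph has no edges.
\end{proof}

\section{Enclosing Triple Systems}\label{sec:enclose}
Throughout this section, $M=K(v,u;a,\mu,b)$, with the twin partition $\{V,U\}$. A triple meeting both $V$ and $U$ contains two pairs between the classes and one pair inside a class. Hence every triangle decomposition of $M$ has $\mu uv/2$ such triples, and the number of its triples lying inside $V$ or inside $U$ is
\begin{equation}\label{eq:N}
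N=\frac13\left(a\binom v2+b\binom u2-\frac{\mu uv}2\right).
\end{equation}
If $M$ is divisible, then the size $\mu uv$ of the cut between $V$ and $U$ is even, and $N=e(M)/3-\mu uv/2$ is an integer. We deduce Theorem~\ref{thm:enclose} from the following more general result.

\begin{theorem}\label{thm:two}
Let $u,v\ge1$, $a,b\ge0$ and $\mu\ge2$. Then $K(v,u;a,\mu,b)$ has a triangle decomposition if and only if it is divisible and
\[
0\le N\le D(v,a)+D(u,b).
\]
If $u,v\ne2$, then the upper bound follows from divisibility.
\end{theorem}

Fix $o\in V$ and $\omega\in U$. An \emph{$o$-factor} is a graph on $V$ in which every vertex other than $o$ has degree one, and an \emph{$\omega$-factor} on $U$ is defined similarly. For $v\ge2$, the multigraph $aK_V$ splits into $a(v-1)$ $o$-factors. Indeed, if $v$ is even, take $a$ copies of a $1$-factorization of $K_V$. If $v$ is odd, take $a$ copies of a $1$-factorization of $K_{V\setminus\{o\}}$ and $a$ spanning stars centered at $o$. Apart from the stars, each of these factors has $\lfloor v/2\rfloor$ edges.

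\begin{lemma}\label{lem:cone}
Let $M$ be divisible. Let $(V,\cA)$ be a $\PTS(v,a)$ with leave $G$ and let $(U,\cB)$ be a $\PTS(u,b)$, where $|\cA|+|\cB|=N$. Suppose that either
\begin{itemize}
\item $\mu$ is even, or
\item $\mu$ is odd and $G$ contains $u-1$ edge-disjoint $o$-factors.
\end{itemize}
Then $M$ has a triangle decomposition with exactly $|\cA|$ triples inside $V$.
\end{lemma}
\begin{proof}
If $\mu$ is odd, name the given factors $J_\alpha$, for $\alpha\in U\setminus\{\omega\}$. If $\mu$ is even, let these graphs $J_\alpha$ have no edges. Let $J_\omega$ consist of the remaining edges of $G$, and let $H$ be the leave of $(U,\cB)$. Define
\[
\cT=\cA\cup\cB\cup(o*H)\cup\bigcup_{\alpha\in U}(\alpha*J_\alpha).
\]
Each pair inside $V$ is covered exactly $a$ times and each pair inside $U$ exactly $b$ times. By \eqref{eq:N}, the number of triples meeting both classes is $e(G)+e(H)=\mu uv/2$, and so (P2) holds. For $x\in V\setminus\{o\}$ and $\alpha\in U\setminus\{\omega\}$, we have $c_{\cT}(x\alpha)=\deg_{J_\alpha}(x)\equiv\mu\pmod2$. The remaining pairs are the pairs between $V$ and $U$ that contain $o$ or $\omega$, and they form a tree. Thus, (P1) holds by Lemma~\ref{lem:forest}, and Theorem~\ref{thm:detach} applies.
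\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Necessity follows from the meaning of $N$. Put $g=\ell(v,a)$ and $h=\ell(u,b)$. By \eqref{eq:N},
\begin{equation}\label{eq:slack}
3\big(D(v,a)+D(u,b)-N\big)=\frac{\mu uv}2-g-h.
\end{equation}
If $u,v\ne2$, then by \eqref{eq:leave} the right side is at least $uv-u-v\ge-1$. When $M$ is divisible it is a multiple of $3$, hence nonnegative. This proves the last statement.

For sufficiency, suppose first that $\mu$ is even. The bounds on $N$ allow us to choose $\cA$ and $\cB$ as in Lemma~\ref{lem:cone}, and we are done. So let $\mu\ge3$ be odd. By symmetry, assume that $a\binom v2\ge b\binom u2$. Then $N\ge0$ gives $av(v-1)\ge\mu uv/2$, and in particular $a(v-1)>u$. We distinguish three cases.

\paragraph{Case 1. $N\le D(u,b)$.}
Take $\cA=\emptyset$ and any $\cB$ with $N$ triples. The leave $G=aK_V$ contains $a(v-1)>u$ edge-disjoint $o$-factors, so Lemma~\ref{lem:cone} applies.

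\paragraph{Case 2. $u=2$ and $b\ge v-1$.}
Here $N\le D(v,a)$. Take $\cB=\emptyset$ and any $\cA$ with $N$ triples. Each of the $b$ edges of $bK_U$ is an $\omega$-factor, so Lemma~\ref{lem:cone} applies with the roles of $V$ and $U$ exchanged.

\paragraph{Case 3. Neither Case 1 nor Case 2 holds.}
Let $k=N-D(u,b)$. Then $1\le k\le D(v,a)$, and so $v\ge3$. Put $p=(u-1)\lfloor v/2\rfloor$. We claim that
\begin{equation}\label{eq:room}
k+p\le D(v,a).
\end{equation}
This is clear if $u=1$, so let $u\ge2$. By \eqref{eq:slack} and $\mu\ge3$,
\[
3\big(D(v,a)-k-p\big)\ge R-g-h,\qquad\text{where }
R=\begin{cases}3v/2&\text{if $v$ is even},\\3(u+v-1)/2&\text{if $v$ is odd}.\end{cases}
\]
The left side is a multiple of $3$, so it suffices to show that $g+h\le R+2$. We use \eqref{eq:leave} and the fact that the degrees $a(v-1)+\mu u$ and $b(u-1)+\mu v$ are even.
\begin{itemize}
\item If $u=2$, then $a(v-1)$ is even and $h=b\le v-2$. So $g+h\le v+2\le R+2$.
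\item If $u\ge3$ and $v$ is even, then $b(u-1)$ is even and $v\ge4$. So $g+h\le v+4\le R+2$.
\item If $u\ge3$ and $v$ is odd, then $a(v-1)$ is even. So $g+h\le4+u\le R+2$.
\end{itemize}
This proves \eqref{eq:room}.

Next, $aK_V$ contains $u-1$ edge-disjoint $o$-factors with $\lfloor v/2\rfloor$ edges each. For even $v$, this follows from $a(v-1)>u$. For odd $v$, there are $a(v-2)$ such factors, and \eqref{eq:room} gives $3p\le a\binom v2$, whence $u-1\le av/3\le a(v-2)$. Regard a largest $\PTS(v,a)$ as a set of $D(v,a)$ edge-disjoint triangles in $aK_V$. The chosen $u-1$ factors have $p$ edges in total, so they share an edge with at most $p$ of these triangles. By \eqref{eq:room}, we can let $\cA$ consist of $k$ of the other triangles. Taking $\cB$ with $D(u,b)$ triples, we conclude by Lemma~\ref{lem:cone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:enclose}]
Admissibility of $(w,\mu)$ is necessary, so we assume it. If $w=v$, then \eqref{eq:main} holds and $(v,\mu-\lambda)$ is admissible, and we simply add the triples of a $\TS(v,\mu-\lambda)$. If $w>v$ and $\mu=\lambda$, then \eqref{eq:main} says that $w\ge2v+1$, and the result is in Theorem~\ref{thm:known}.

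Now, let $u=w-v\ge1$ and $a=\mu-\lambda\ge1$, so that $\mu\ge2$. A multiset of new triples gives an enclosing if and only if it is a triangle decomposition of $K(v,u;a,\mu,\mu)$. This multigraph is divisible since $(v,\lambda)$ and $(w,\mu)$ are admissible, and
\begin{equation}\label{eq:sixN}
6N=av(v-1)-\mu u(v+1-u).
\end{equation}
Thus, \eqref{eq:main} is equivalent to $N\ge0$. By Theorem~\ref{thm:two}, it only remains to verify the upper bound on $N$ when $u=2$. In this case, the right side of \eqref{eq:slack} is at least $\mu v-v-\mu\ge0$, as required.
\end{proof}

\section{Enclosing Triple Systems Faithfully}\label{sec:faithful}
In this section, we prove Theorem~\ref{thm:faithful}. When many points are added, the leave on $V$ has too few $o$-factors for Lemma~\ref{lem:cone}, and we use factors on $U$ instead. We set this up for an arbitrary multigraph on $V$, since it will be needed again in Section~\ref{sec:lindner}.

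Let $G$ be a multigraph on a set $V$ of size $v$, and let $U$ be a disjoint set of size $u$ with a distinguished vertex $\omega$. Let $G\vee\mu K_U$ be obtained from $G$ by joining every pair of $V\cup U$ that meets $U$ by $\mu$ edges. For $x\in V$, put
\begin{equation}\label{eq:tq}
t_x=\frac{\mu u-\deg_G(x)}2,\qquad
q=\frac13\left(\mu\binom u2-\sum_{x\in V}t_x\right)=\frac{e(G)}3+\frac{\mu u(u-1-v)}6.
\end{equation}
If $G\vee\mu K_U$ is divisible, then each $t_x$ is an integer, and so is $q=e(G\vee\mu K_U)/3-\mu uv/2$. An \emph{$x$-triple} is a triple consisting of $x$ and two vertices of $U$. A triangle decomposition with no triple inside $V$ has exactly $t_x$ $x$-triples for each $x$, and exactly $q$ triples inside $U$. Given a multiset $\cS$ of triples, the \emph{shortfall} of $x$ is $t_x$ minus the number of $x$-triples in $\cS$.

\begin{lemma}\label{lem:pad}
Let $M=G\vee\mu K_U$ be divisible, where $u\ge3$, and let $\{V_1,\ldots,V_r,U\}$ be a twin partition of $M$. Let $\cS$ be a multiset of triples, none inside $V$, such that
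\begin{itemize}
\item[\rm(a)] $c_{\cS}(xy)=G(xy)$ for every pair $xy$ inside $V$,
\item[\rm(b)] $c_{\cS}(xy)\equiv M(xy)\pmod2$ for every pair $xy$ not containing $\omega$,
\item[\rm(c)] for each $i$, the sum $s_i$ of the shortfalls of the vertices in $V_i$ is $0$ or at least $2$, and
\item[\rm(d)] at most $q$ triples of $\cS$ lie inside $U$.
\end{itemize}
Then $M$ has a triangle decomposition with no triple inside $V$.
\end{lemma}
\begin{proof}
By (b) and Lemma~\ref{lem:forest}, $\cS$ satisfies (P1). Suppose that $q-s_0$ of its triples lie inside $U$, where $s_0\ge0$. By \eqref{eq:tq}, the sum of $\mu-c_{\cS}(\alpha\beta)$ over all pairs inside $U$ equals $3s_0+s_1+\cdots+s_r$. Hence $s_0+s_1+\cdots+s_r$ is even.

Fix distinct $\alpha,\beta,\gamma\in U$ and add $s_0$ copies of $\{\alpha,\beta,\gamma\}$ to $\cS$. For each $i\ge1$, choose $x_i\in V_i$. If $s_i$ is even, add $s_i$ copies of $\{x_i,\alpha,\beta\}$. If $s_i$ is odd, then $s_i\ge3$, and we add $s_i-2$ copies of $\{x_i,\alpha,\beta\}$ together with $\{x_i,\alpha,\gamma\}$ and $\{x_i,\beta,\gamma\}$. The new triples cover every pair an even number of times, so (P1) is preserved. The pairs between $V_i$ and $U$ are now covered $\sum_{x\in V_i}(\deg_G(x)+2t_x)=\mu u|V_i|$ times in total, and the pairs inside $U$ are covered $3q+\sum_xt_x=\mu\binom u2$ times in total. With (a), this gives (P2), and Theorem~\ref{thm:detach} applies.
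\end{proof}

We use Lemma~\ref{lem:pad} with the following standard decomposition of $K_U$. Let $n=u-1$, write $U=\mathbb Z_n\cup\{\omega\}$, and for $i\in\mathbb Z_n$ let $F_i$ be the graph with edge set
\[
\{\alpha\beta:\alpha,\beta\in\mathbb Z_n,\ \alpha\ne\beta,\ \alpha+\beta=i\}\cup\{\alpha\omega:\alpha\in\mathbb Z_n,\ 2\alpha=i\}.
\]
These $n$ graphs are $\omega$-factors and they partition the edges of $K_U$. Each $F_i$ has at most $n/2$ edges avoiding $\omega$. Since $2\alpha=i$ has at most two solutions,
\begin{equation}\label{eq:F}
e(F_i)\le\lfloor n/2\rfloor+1.
\end{equation}
When $v\le n$, we label the vertices of $V$ with distinct elements of $\mathbb Z_n$ and write $F_x$ for the factor whose index is the label of $x$.

\begin{proof}[Proof of Theorem~\ref{thm:faithful}]
Condition (i) is necessary, so we assume it. Put $u=w-v$, $a=\mu-\lambda$ and $G=aK_V$. A faithful enclosing corresponds to a triangle decomposition of the divisible multigraph $M=G\vee\mu K_U=K(v,u;a,\mu,\mu)$ with no triple inside $V$. Here all the numbers $t_x$ are equal to $t=(\mu u-a(v-1))/2$, and
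\begin{equation}\label{eq:Nt}
3q=3N=\mu\binom u2-tv.
\end{equation}
Also, $\mu(u-1)\equiv\mu v\pmod2$ by (i). So (iii) says that $t\ge0$, and that $t\ge1$ when $\mu(u-1)$ is odd.

Suppose that the decomposition exists. Then $t\ge0$ and $N\ge0$. If $u=2$, then no triple lies inside $U$, so $N=0$. If $t=0$, then the triples inside $U$ decompose $\mu K_U$, so $\mu(u-1)$ is even. In view of \eqref{eq:sixN}, this proves (ii) and (iii).

Conversely, assume (ii) and (iii). Then $N\ge0$, and since $\mu\ge a+1$,
\begin{equation}\label{eq:t}
2t\ge u+a(u-v+1).
\end{equation}
We first show that $N\le D(u,\mu)$. If $u\le2$, then $N=0$ by (ii) and \eqref{eq:Nt}. Let $u\ge3$. By \eqref{eq:Nt}, we have $3(D(u,\mu)-N)=tv-\ell(u,\mu)$, so it is enough to prove that $tv\ge\ell(u,\mu)-2$. If $t=0$, then $(u,\mu)$ is admissible by (iii) and \eqref{eq:Nt}, and so $\ell(u,\mu)=0$. If $t\ge1$, then $tv\ge3$. Moreover, $tv\ge u/2$; this is clear when $u\le v$ and follows from \eqref{eq:t} otherwise. The desired inequality now follows from \eqref{eq:leave}.

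\paragraph{Case 1. $\mu$ is even or $u-1\le a(v-1)$.}
Apply Lemma~\ref{lem:cone} with $\cA=\emptyset$ and any $\cB$ with $N$ triples.

\paragraph{Case 2. $\mu$ is odd and $u-1>a(v-1)$.}
Then $\mu\ge3$ and $n=u-1\ge v$. Let $H$ consist of the edges of $K_U$ that avoid $\omega$ and belong to no $F_x$ with $x\in V$, and define
\[
\cS=(\omega*G)\cup(\omega*H)\cup\bigcup_{x\in V}(x*F_x).
\]
We check Lemma~\ref{lem:pad} for the partition $\{V,U\}$. Condition (a) is clear, and (b) holds because every pair that meets $U$ and avoids $\omega$ is covered once. By \eqref{eq:F} and \eqref{eq:t}, the total shortfall is at least $v\big(t-(u+1)/2\big)\ge v/2>1$, which gives (c). Finally, $e(H)\le(n-v)n/2\le q$ by \eqref{eq:tq}, which gives (d).
\end{proof}

\section{Embedding Partial Triple Systems}\label{sec:lindner}
We now apply Lemma~\ref{lem:pad} to the leave of an arbitrary partial triple system, with every old point forming a class of its own. For odd index, a point of large degree in the leave may have too few $x$-triples to receive a whole factor $F_x$. We overcome this by making the leave triangle-free, so that the neighbors of such a point have small degree and can take over part of its load.

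\begin{proof}[Proof of Theorem~\ref{thm:lindner}]
The case $\lambda=1$ is the theorem of Bryant and Horsley \cite{bh}. If $v\le2$, there are no triples and any $\TS(w,\lambda)$ will do. So let $\lambda\ge2$ and $v\ge3$. Let $G$ be the leave of the given system on $V$, and let $U$ be a set of $u=w-v\ge v+1$ new points. Since $(w,\lambda)$ is admissible, $M=G\vee\lambda K_U$ is divisible. It suffices to find $\cS$ as in Lemma~\ref{lem:pad}, with $\mu=\lambda$ and with $V$ partitioned into singletons.

\paragraph{Case 1. $\lambda$ is even.}
By \eqref{eq:tq}, we have $q\ge0$ and $t_x\ge\lambda(u-v+1)/2\ge2$ for all $x\in V$. So $\cS=\omega*G$ satisfies (a)--(d).

\paragraph{Case 2. $\lambda\ge3$ is odd.}
Here $w$ is odd. After adding to $V$ some points lying in no triple, we may assume that $w=2v+1$. After adding triples to the partial system as long as possible, we may also assume that $G$ has no triangle. Now $u=v+1$, $n=v$ and
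\begin{equation}\label{eq:q}
q=\frac{e(G)}3=\frac16\sum_{x\in V}\deg_G(x).
\end{equation}
We begin with $\cS=(\omega*G)\cup\bigcup_{x\in V}(x*F_x)$. It satisfies (a) and (b) and has no triple inside $U$. Let $r_x=t_x-e(F_x)$ be the initial shortfall of $x$, and let $k_x\le v-1$ be the number of distinct neighbors of $x$ in $G$. Since $\deg_G(x)\le\lambda k_x$, by \eqref{eq:F} we have
\begin{equation}\label{eq:r}
2r_x\ge\lambda(v+1-k_x)-(v+2)\ge2v+1-3k_x.
\end{equation}
Call $x$ \emph{heavy} if $r_x<0$. For a heavy vertex $x$, \eqref{eq:r} gives $3k_x\ge2v+3$ and $2|r_x|\le3k_x-2v-1\le k_x$. If $y$ is a neighbor of such an $x$, then $x$ and $y$ have no common neighbor, so $k_y\le v-k_x\le v/3-1$. Hence, by \eqref{eq:r},
\begin{equation}\label{eq:light}
2(r_y-k_y)\ge2v+1-5k_y>6.
\end{equation}
In particular, no two heavy vertices are adjacent. We modify $\cS$ in two steps.

First, for each heavy vertex $x$, do the following. Choose $|r_x|$ edges of $F_x$, which is possible since $t_x\ge0$, and delete the corresponding triples of $x*F_x$. For each chosen edge $\alpha\beta$ avoiding $\omega$, add the triple $\{\alpha,\beta,\omega\}$. The chosen edges have at most $2|r_x|\le k_x$ endpoints other than $\omega$, so we can assign distinct neighbors $y_\alpha$ of $x$ in $G$ to these endpoints $\alpha$. For each such $\alpha$, replace one triple $\{x,y_\alpha,\omega\}$ of $\omega*G$ by the two triples
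\[
\{x,y_\alpha,\alpha\}\quad\text{and}\quad\{y_\alpha,\alpha,\omega\}.
\]
The replaced triple is available, because no pair inside $V$ is used twice in this step. Among the pairs avoiding $\omega$, only the pairs $y_\alpha\alpha$ change their count, and each of them gains two. Thus (a) and (b) are preserved. After this step, every heavy vertex has shortfall $0$. Every neighbor $y$ of a heavy vertex has shortfall at least $r_y-k_y>3$, by \eqref{eq:light}. Every other vertex $x$ still has shortfall $r_x\ge0$.

Second, for each vertex $x$ whose shortfall is now $1$, choose an $x$-triple $\{x,\alpha,\beta\}$ of $\cS$ and a vertex $\gamma\in U\setminus\{\alpha,\beta\}$. Replace this triple by $\{x,\alpha,\gamma\}$, $\{x,\beta,\gamma\}$ and $\{\alpha,\beta,\gamma\}$. This preserves (a) and (b) and reduces the shortfall of $x$ to $0$. So (c) holds as well.

It remains to check (d). We have added at most $|r_x|$ triples inside $U$ for each heavy $x$, and one for each $x$ with $r_x=1$. If $x$ is heavy, then $2e(F_x)\le v+2\le\lambda(v+2)/3$ and $\deg_G(x)\le\lambda v$ give
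\[
2|r_x|=\deg_G(x)+2e(F_x)-\lambda(v+1)\le\deg_G(x)-\frac{\lambda(2v+1)}3\le\frac{\deg_G(x)}3.
\]
If $r_x=1$, then by \eqref{eq:F} and $v\ge3$,
\[
\deg_G(x)=\lambda(v+1)-2e(F_x)-2\ge3v-1-2\lfloor v/2\rfloor\ge6.
\]
Therefore, each vertex $x$ accounts for at most $\deg_G(x)/6$ triples inside $U$. By \eqref{eq:q}, condition (d) holds, and the theorem follows from Lemma~\ref{lem:pad}.
\end{proof}

\section{Concluding Remarks}
We have determined when a triple system can be enclosed, or faithfully enclosed, in a triple system of given order and index. In each proof, Theorem~\ref{thm:detach} reduced the construction of a design to a construction modulo two. Condition (P1) cannot be omitted from that theorem, even for divisible multigraphs. To see this, let $\mu$ be odd, let $G$ consist of two disjoint copies of $\mu K_3$, and join each of two new nonadjacent vertices $\alpha,\beta$ to every vertex of $G$ by $\mu$ edges. Take $\{\alpha,\beta\}$ as the only class with more than one vertex. Then $\alpha*G$ satisfies (P2), but there is no triangle decomposition, since $\mu K_3$ has no $\mu$-regular spanning subgraph. We also note that a parity decomposition of $K_w$ is already a Steiner triple system, so our method gives no new proof for index one.

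One may further ask how many of the new triples of an enclosing can lie inside the old point set. For even $\mu$, Lemma~\ref{lem:cone} shows that every number allowed by the packing bounds occurs. For odd $\mu$, we have realized only particular values, and we leave the general question open.

\begin{problem}
Let $\mu\ge3$ be odd, let $K(v,u;a,\mu,b)$ be divisible, and let $k$ be an integer with $0\le k\le D(v,a)$ and $0\le N-k\le D(u,b)$. Must $K(v,u;a,\mu,b)$ have a triangle decomposition with exactly $k$ triples inside $V$?
\end{problem}

\appendix
\section{Proof of Lemma~\ref{lem:euler}}\label{sec:app}
We may assume that $K$ has an edge. All degrees of $K$ are even, because all discrepancies are even. Let $Y$ consist of the vertices $y\notin S$ with $d(y)\equiv2\pmod4$ and the vertices $y\in S$ with $d(y)\equiv0\pmod4$. The sum $\sum_yd(y)/2$ is the number of red edges minus the number of blue edges. Since $|S|$ is even, it follows that
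\[
|Y|\equiv|S|+\sum_y\frac{d(y)}2\equiv e(K)\pmod2.
\]
Take an Euler tour of $K$. It makes $e(K)$ passages through vertices, one between each two cyclically consecutive edges. Mark one passage through each vertex of $Y$. Color the edges along the tour, keeping the color at each marked passage and changing it at each unmarked passage. The number $e(K)-|Y|$ of changes is even, so this coloring is consistent around the tour. An unmarked passage contributes $0$ to the discrepancy of its vertex, and a marked passage contributes $\pm2$. Hence $d'(y)=\pm2$ for $y\in Y$ and $d'(y)=0$ for $y\notin Y$, as required. \qed

\end{document}
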